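\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{parts}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cf}{\mathscr{C}}
\newcommand{\Ci}{\mathscr{C}^\infty}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\qn}{\mathrm{q}}
\newcommand{\rn}{\mathrm{r}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Necessary and sufficient conditions for the Rieffel deformation of locally convex algebras and modules}
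\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rieffel's deformation of a locally convex algebra or module is known to exist for polynomially bounded actions of $\R^n$. We replace this hypothesis by a necessary and sufficient one, the boundedness of an explicit family of products of wave packets, and show that associativity is automatic. We then determine all smooth actions on a manifold $M$ for which $\Ci(M)$ is deformed. For a skew-symmetric parameter, the condition is polynomial growth of a single map $T^*M\to T^*M$. It holds for some actions of exponential growth and fails for some actions of compact support.
\end{abstract}

\tableofcontents

\section{Introduction}

A formal star product \cite{BFFLS} does not allow one to insert a numerical value for $\hbar$. When an algebra $\A$ carries an action $\alpha$ of $\R^n$, Rieffel \cite{Rieffel} overcomes this by the oscillatory integral
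\begin{equation}\label{eq:Rieffel}
a\times_\te b=(2\pi)^{-n}\iint e^{ip\cdot x}\,\alpha_{\te p}(a)\,\alpha_x(b)\,dp\,dx ,
\end{equation}
where $\te$ is a real $n\times n$ matrix. He treated isometric actions on Fr\'echet algebras. Lechner and Waldmann \cite[Prop.~4.6, Thm.~4.9]{LW} extended the construction to sequentially complete locally convex algebras and modules with separately continuous products, for smooth \emph{polynomially bounded} actions. Their theorem is our starting point.

Further sufficient conditions are available. Bieliavsky and Gayral \cite{BG} deform Fr\'echet algebras along tempered actions of K\"ahlerian Lie groups. For translations, faster growth can be traded against higher regularity in Gelfand--Shilov classes, see Soloviev \cite{Soloviev} and Cappiello and Toft \cite{CT}. Esposito, Heins and Waldmann \cite{EHW} sum the formal series on spaces of analytic or entire vectors.

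These results do not say when the deformation of a given algebra exists. The question arises already for $\Ci(M)$ with a compactly supported action, as in the locally noncommutative spacetimes of \cite{HNW}. There \eqref{eq:Rieffel} defines a continuous function which is smooth along the orbits. But the transversal derivatives of the action may grow exponentially, and smoothness of the product was obtained in \cite{LW} by constructing special actions of polynomial growth.

We answer the question for general algebras and modules, and then geometrically for $\Ci(M)$. The integral \eqref{eq:Rieffel} is summed with the factor $e^{-\delta(|p|^2+|x|^2)/2}$, $\delta\to0$, which reproduces the product of \cite{LW} in their setting. Put $P_\xi a=(2\pi)^{-n/2}\int e^{-|x|^2/2-i\xi\cdot x}\alpha_x(a)\,dx$. For \emph{any} smooth action on a unital algebra we prove that \eqref{eq:Rieffel} converges for all $a,b$ if and only if the orbits grow more slowly than every Gaussian and the sets
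\[
\bigl\{\alpha_{-\te\eta}(P_\xi a)\;\alpha_{-\te^T\xi}(P_\eta b)\ :\ \xi,\eta\in\R^n\bigr\},\qquad a,b\in\A,
\]
are bounded. The deformed product is then associative, and modules behave in the same way (Theorems~\ref{thm:criterion} and \ref{thm:algebra}). The theorem of \cite{LW} is a special case (Proposition~\ref{prop:tempered}).

Now let $\R^n$ act on a manifold $M$. Write $x\cdot\sigma$ for the lifted action on $T^*M$ and $J\colon T^*M\to\R^n$ for its momentum map. For compact $M$ and skew-symmetric $\te$ we prove that
\begin{equation}\label{eq:intro}
\Ci(M)\text{ is closed under }\times_\te
\quad\Longleftrightarrow\quad
|\te J(\sigma)\cdot\sigma|\le C(1+|\sigma|)^N\ \text{ on }T^*M
\end{equation}
for some $C,N$. If the bound holds, all products $\times_{\hbar\te}$ exist on $\Ci(M)$ and depend smoothly on $\hbar\in\R$. If it fails, the product of some pair of smooth functions is not even $\Cf^1$. Theorems~\ref{thm:general} and \ref{thm:skew} also cover arbitrary $\te$ and non-compact $M$. All necessity statements concern Rieffel's deformation; they do not exclude deformations given by other formulas.

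The use of Gaussian wave packets, and the fact that a quadratic phase acts on them by a shear, come from time-frequency analysis \cite{Groechenig,CT}. Gaussian smoothing was used in Rieffel's setting in \cite{KNW}. The displacement by $\te J(\sigma)$ is familiar from Xu's symplectic groupoid for such Poisson structures \cite{Xu}, and the truncation in Lemma~\ref{lem:decay} is Carleman's linearization of a flow.

Section~\ref{sec:functions} sets up a calculus of Gaussian multipliers, which takes the place of symbol spaces. Section~\ref{sec:integral} contains the convergence criterion, and Section~\ref{sec:algebras} applies it to algebras and modules. Manifolds are treated in Section~\ref{sec:manifolds}. In Section~\ref{sec:examples} we give an exponentially growing action which deforms $\Ci(\mathbb T^3)$, a compactly supported action which does not deform $\Ci(\R^2)$, and an action on the sphere for which the answer depends on the ordering.

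\section{Vector-valued functions of sub-Gaussian growth}\label{sec:functions}

All locally convex spaces are complex, Hausdorff and sequentially complete. The letters $\qn,\rn$ denote continuous seminorms, and $\jb{x}=(1+|x|^2)^{1/2}$. Integrals are improper Riemann integrals which converge absolutely in every seminorm.

A linear or bilinear map is \emph{bounded} if it maps bounded sets to bounded sets. Every closed, absolutely convex, bounded set is the unit ball of a Banach space. The Banach--Steinhaus theorem therefore gives \emph{uniform boundedness}: a pointwise bounded family of bounded linear or bilinear maps is uniformly bounded on bounded sets. For the same reason, separately continuous bilinear maps are bounded.

\begin{definition}
The space $\G(\R^d,U)$ consists of the smooth $\Phi\colon\R^d\to U$ for which $e^{-\eps|z|^2}\partial^\kappa\Phi(z)$ is bounded for every $\eps>0$ and every multiindex $\kappa$.
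\end{definition}

Let $\M$ be the set of functions on $\R^d$ of the form $m(\la)=\int_{\R^l}G(u)e^{i\la\cdot Au}\,du$, where $A\colon\R^l\to\R^d$ is linear, $G$ is smooth, and $|G(u)|\le Ce^{-a|u|^2}$ for some $a>0$. Such a function acts on $\G(\R^d,U)$ by
\[
m(\DD)\Phi(z)=\int G(u)\,\Phi(z+Au)\,du .
\]
This depends only on $m$, since a finite measure is determined by its Fourier transform. The set $\M$ is closed under products and linear pull-backs, and $(m_1m_2)(\DD)=m_1(\DD)m_2(\DD)$. It contains $e^Q$ for every complex quadratic polynomial $Q$ whose leading part has negative definite real part. In any dimension we write
\[
\varphi_s(z)=(2\pi s)^{-d/2}e^{-|z|^2/2s},\qquad
h_s(\la)=\int\varphi_s(z)e^{i\la\cdot z}dz=e^{-s|\la|^2/2},\qquad h=h_1 .
\]

Bounded linear maps commute with derivatives and with the operators $m(\DD)$. Indeed, the errors of difference quotients, Riemann sums and truncated integrals lie in arbitrarily small multiples of bounded sets. Likewise, if $\mu$ is bounded and bilinear and $\Phi_1,\Phi_2$ are of class $\G$, then so is $(x,y)\mapsto\mu(\Phi_1(x),\Phi_2(y))$.

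\begin{lemma}\label{lem:injective}
If $m_0(\la)=e^{-|A\la|^2/2}$ with $A$ real and linear, then $m_0(\DD)$ is injective on $\G(\R^d,U)$.
\end{lemma}
\begin{proof}
For large $s$ we have $h_s/m_0\in\M$, so it suffices to treat $h_s$. By the Hahn--Banach theorem we may take $U=\mathbb C$. If $h_s(\DD)\Phi=0$, the entire function $z\mapsto\int\Phi(u)\varphi_s(u)e^{u\cdot z/s}du$ vanishes on $\R^d$, hence everywhere. So $\Phi\varphi_s$ has Fourier transform zero.
\end{proof}

A \emph{phase} is a function $\Omega(\la)=e^{-i\la\cdot S\la/2}$ with $S$ real and symmetric. We let it act as the fraction $h\Omega/h$.

\begin{definition}
For $\Phi,\Psi\in\G(\R^d,U)$ we write $\Psi=\Omega(\DD)\Phi$ if $h(\DD)\Psi=(h\Omega)(\DD)\Phi$.
\end{definition}

For given $\Phi$ there is at most one such $\Psi$, but there may be none.

\begin{lemma}\label{lem:calculus}
Let $\Phi,\Theta,\Psi\in\G(\R^d,U)$, and let $\Omega,\Omega'$ be phases.
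\begin{parts}
\item Let $m_0$ be as in Lemma~\ref{lem:injective}, with $m_0\Omega\in\M$ and $m_0(\DD)\Psi=(m_0\Omega)(\DD)\Phi$. Then $m(\DD)\Psi=(m\Omega)(\DD)\Phi$ whenever $m,m\Omega\in\M$. In particular $\Psi=\Omega(\DD)\Phi$.
\item If $\Theta=\Omega(\DD)\Phi$, then $\Psi=\Omega'(\DD)\Theta$ is equivalent to $\Psi=(\Omega'\Omega)(\DD)\Phi$.
\end{parts}
\end{lemma}
\begin{proof}
In the first part, $m_0(\DD)$ maps both sides to $(m_0m\Omega)(\DD)\Phi$, and it is injective. The second part follows from the first with $m_0=h$ and $m=h\Omega'$.
\end{proof}

\section{Convergence of Rieffel's integral}\label{sec:integral}

\subsection{The wave packet criterion}

\begin{definition}
A smooth action of $\R^n$ on $V$ is an action $\alpha$ by continuous linear maps whose orbit maps $x\mapsto\alpha_xv$ are smooth. We put $X^\kappa v=\partial^\kappa_x\alpha_xv|_{x=0}$. The action is sub-Gaussian if all orbit maps lie in $\G(\R^n,V)$. It is uniformly sub-Gaussian if $\{e^{-\eps|x|^2}\alpha_xX^\kappa\}_{x\in\R^n}$ is equicontinuous for all $\eps>0$ and all $\kappa$.
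\end{definition}

In this section $\alpha,\beta$ are sub-Gaussian actions on $V,W$, the map $\mu\colon V\times W\to U$ is bounded and bilinear, and $\te\in\R^{n\times n}$ is arbitrary. For $\delta>0$ let
\[
R_\delta(v,w)=(2\pi)^{-n}\iint e^{ip\cdot x-\delta(|p|^2+|x|^2)/2}\,\mu(\alpha_{\te p}v,\beta_xw)\,dp\,dx .
\]
We say that \emph{$\mu_\te$ exists} if $\mu_\te(v,w):=\lim_{\delta\to0}R_\delta(v,w)$ exists for all $v,w$.

Fix $s>0$. For $\zeta=(\xi,\eta)\in\R^{2n}$ we define the wave packets and their products by
\[
P_\xi v=\int\varphi_s(x)e^{-i\xi\cdot x}\alpha_xv\,dx,\qquad
B_\zeta(v,w)=\mu\bigl(\alpha_{-\te\eta}P_\xi v,\ \beta_{-\te^T\xi}P_\eta w\bigr).
\]
The letters $P$ and $X$ are used for both actions, and we write $P^s,B^s$ when $s$ matters. By uniform boundedness and integration by parts, the maps $\jb{\xi}^NP_\xi$ are uniformly bounded on bounded sets for each $N$. Finally, put
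\[
S\zeta=(\te\eta,\te^T\xi),\qquad \Omega(\zeta)=\Omega_\te(\zeta)=e^{-i\zeta\cdot S\zeta/2}=e^{-i\xi\cdot\te\eta},
\]
and $c_s=\int h_s/\Omega=(2\pi)^n\det(s^2+\te^T\te)^{-1/2}$.

\begin{theorem}\label{thm:criterion}
The following statements are equivalent.
\begin{parts}
\item $\mu_\te$ exists.
\item For all $v\in V$, $w\in W$ the set $\{B_\zeta(v,w):\zeta\in\R^{2n}\}$ is bounded in $U$.
\item There is a bounded bilinear $\nu\colon V\times W\to U$ such that, for all $v,w$, the functions $\Phi(x,y)=\mu(\alpha_xv,\beta_yw)$ and $\Psi(x,y)=\nu(\alpha_xv,\beta_yw)$ satisfy $\Psi=\Omega(\DD)\Phi$.
\end{parts}
In particular the second statement does not depend on $s$. If they hold, then $\nu=\mu_\te$ and
\begin{equation}\label{eq:formula}
\mu_\te(v,w)=c_s^{-1}\iint e^{i\xi\cdot\te\eta}\,B_{(\xi,\eta)}(v,w)\,d\xi\,d\eta ,
\end{equation}
with a rapidly decreasing integrand.
\end{theorem}

\begin{proof}
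We have $R_\delta(v,w)=r_\delta(\DD)\Phi(0)$, where $r_\delta\in\M$ is the Gaussian integral
\[
r_\delta(\xi,\eta)=(1+\delta^2)^{-n/2}\exp\Bigl(-\frac{\delta(|\te^T\xi|^2+|\eta|^2)/2+i\xi\cdot\te\eta}{1+\delta^2}\Bigr).
\]
A second Gaussian integration shows that $k_\delta=r_\delta/\Omega$ lies in $\M$, with
\[
k_\delta(\DD)\Theta(z)=\iint\varphi_1(p,x)\,e^{-i\delta p\cdot x}\,\Theta\bigl(z+\sqrt\delta\,(\te p,x)\bigr)\,dp\,dx .
\]
Hence $k_\delta(\DD)\Theta\to\Theta$ pointwise for every $\Theta\in\G(\R^{2n},U)$.

\emph{iii.) implies i.).} Lemma~\ref{lem:calculus} gives $R_\delta(v,w)=k_\delta(\DD)\Psi(0)\to\nu(v,w)$.

\emph{i.) implies iii.).} The bounded maps $R_{1/j}$ converge pointwise, so they are uniformly bounded and $\nu=\mu_\te$ is bounded. The functions $\Psi_j(x,y)=R_{1/j}(\alpha_xv,\beta_yw)$ converge pointwise to $\Psi$, and $e^{-\eps|z|^2}\Psi_j(z)$ is bounded uniformly in $j$. By dominated convergence we may let $j\to\infty$ in $h(\DD)\Psi_j=k_{1/j}(\DD)(h\Omega)(\DD)\Phi$.

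\emph{iii.) implies ii.).} We have $B_\zeta(v,w)=b_\zeta(\DD)\Phi(0)$ with
\[
b_\zeta(\la)=e^{-i\la\cdot S\zeta}\,h_s(\la-\zeta)=\Omega(\zeta)\,\Omega(\la)\,(h_s/\Omega)(\la-\zeta).
\]
Let $G$ be the complex Gaussian with $\int G(z)e^{i\la\cdot z}dz=(h_s/\Omega)(\la)$. By Lemma~\ref{lem:calculus},
\begin{equation}\label{eq:Fourier}
B_\zeta(v,w)=\Omega(\zeta)\int e^{-i\zeta\cdot z}\,G(z)\Psi(z)\,dz .
\end{equation}
Since $G\Psi$ is a Schwartz function, this decreases rapidly. Fourier inversion gives \eqref{eq:formula}, because $(2\pi)^{2n}G(0)=c_s$.

\emph{ii.) implies iii.).} The $B_\zeta$ are uniformly bounded on bounded sets, and so are $\jb\xi^NP_\xi$ and $\jb\eta^NP_\eta$. Therefore
\begin{equation}\label{eq:nu}
\nu(v,w)=c_{2s}^{-1}\int\Omega(\zeta)^{-1}B_\zeta(P_\xi v,P_\eta w)\,d\zeta
\end{equation}
defines a bounded bilinear map. We obtain $\Psi=c_{2s}^{-1}\int m_\zeta(\DD)\Phi\,d\zeta$, where
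\[
m_\zeta(\la)=\Omega(\zeta)^{-1}e^{-i\la\cdot S\zeta}h_{2s}(\la-\zeta)=\Omega(\la)\,(h_{2s}/\Omega)(\la-\zeta).
\]
The same bounds show that $\jb\zeta^Ne^{-\eps|z|^2}m_\zeta(\DD)\Phi(z)$ is bounded in $(\zeta,z)$. So we may apply $h(\DD)$ under the integral. Completing the square gives $(hm_\zeta)(\la)=\int K_\zeta(z)e^{i\la\cdot z}dz$ with
\[
|K_\zeta(z)|=C\exp\Bigl(-\frac{2s|\zeta|^2+|z+S\zeta|^2}{2(1+2s)}\Bigr)\le Ce^{-a(|\zeta|^2+|z|^2)},\qquad a>0 .
\]
Since $\int m_\zeta(\la)\,d\zeta=c_{2s}\Omega(\la)$, Fubini's theorem yields $h(\DD)\Psi=(h\Omega)(\DD)\Phi$.
\end{proof}

The third statement and Lemma~\ref{lem:calculus} give the group law of the deformation.

\begin{corollary}
We have $\mu_0=\mu$. If $\mu_\te$ exists, then $(\mu_\te)_{\te'}$ exists if and only if $\mu_{\te+\te'}$ exists, and in that case the two agree.
\end{corollary}

\subsection{Continuity and dependence on the parameter}

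We call $\mu$ \emph{covariant} if $U$ carries a smooth action $\gamma$ with $\gamma_x\mu(v,w)=\mu(\alpha_xv,\beta_xw)$. Then $R_\delta$, $B_\zeta$ and $\mu_\te$ are covariant as well.

\begin{proposition}\label{prop:continuity}
Let $\mu$ be covariant, let $\alpha,\beta,\gamma$ be uniformly sub-Gaussian, and suppose that $\mu_\te$ exists. Then $\mu_\te$ is (separately) continuous if and only if the family $(B_\zeta)$ is (separately) equicontinuous.
\end{proposition}
\begin{proof}
Let $(\nu_i)$ be a separately equicontinuous family of covariant maps. We have $\nu_i(\alpha_xv,\beta_yw)=\gamma_x\nu_i(v,\beta_{y-x}w)$, and similarly in the other variable. Hence, for all $\eps,\kappa,\kappa'$, the maps
\[
(v,w)\mapsto e^{-\eps|z|^2}\nu_i(\alpha_xX^\kappa v,\beta_yX^{\kappa'}w),\qquad z=(x,y),
\]
are separately equicontinuous as $i$ and $z$ vary. The analogue for joint equicontinuity is clear. Now \eqref{eq:Fourier} gives one implication. For the other, write
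\[
B_\zeta(P_\xi v,P_\eta w)=\jb\zeta^{-2n-2}\int e^{-i\zeta\cdot z}(1-\Delta_z)^{n+1}\bigl[\varphi_s(z)B_\zeta(\alpha_xv,\beta_yw)\bigr]dz
\]
and insert this in \eqref{eq:nu}.
\end{proof}

On barrelled spaces, sub-Gaussian actions are uniformly so, and pointwise bounded families of continuous linear maps are equicontinuous. There $\mu_\te$ inherits separate continuity from $\mu$. On Fr\'echet spaces it is jointly continuous, being bounded.

The criterion also governs the differential equation of the Moyal product, which involves no summation method:
\begin{equation}\label{eq:Moyal}
\frac{d}{dt}\nu_t(v,w)=i\sum_{j,k}\te_{jk}\,\nu_t(X_jv,X_kw),\qquad \nu_0=\mu .
\end{equation}

\begin{proposition}\label{prop:hbar}
Let $I$ be an interval containing $0$. Equation \eqref{eq:Moyal} has a solution by bounded bilinear maps $\nu_t$, $t\in I$, if and only if the sets in Theorem~\ref{thm:criterion}, ii.), formed with $t\te$, are bounded locally uniformly in $t\in I$. The solution is then $\nu_t=\mu_{t\te}$, and $t\mapsto\mu_{t\te}(v,w)$ is smooth.
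\end{proposition}
\begin{proof}
Put $L=i\sum\te_{jk}\partial_{x_j}\partial_{y_k}$, so that $\partial_t(h\Omega_{t\te})(\DD)=L\,(h\Omega_{t\te})(\DD)$, and put $\Psi_t(x,y)=\nu_t(\alpha_xv,\beta_yw)$.

A solution of \eqref{eq:Moyal} is pointwise smooth in $t$, hence locally uniformly bounded together with its derivatives. Since $\partial_u\Psi_u=L\Psi_u$, the function $(h\Omega_{(t-u)\te})(\DD)\Psi_u$ is independent of $u$. Thus $\Psi_t=\Omega_{t\te}(\DD)\Phi$ and $\nu_t=\mu_{t\te}$. The uniform bounds follow from \eqref{eq:Fourier}.

Conversely, given these bounds, \eqref{eq:nu} shows that $\nu_t=\mu_{t\te}$ is locally uniformly bounded and pointwise continuous in $t$. The function $\Psi_t-\Phi-\int_0^tL\Psi_u\,du$ is of class $\G$ and is annihilated by $h(\DD)$. It vanishes by Lemma~\ref{lem:injective}, which proves \eqref{eq:Moyal}.
\end{proof}

\section{Rieffel deformations of algebras and modules}\label{sec:algebras}

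Let $\A$ be an associative locally convex algebra and $\E$ a left $\A$-module. Both products are assumed bounded; separate continuity suffices. Let $\alpha$ be a smooth action on $\A$ by automorphisms, and $\beta$ a smooth action on $\E$ with $\beta_x(a\psi)=\alpha_x(a)\beta_x(\psi)$. No growth condition is imposed.

\begin{theorem}\label{thm:algebra}
Let $\te\in\R^{n\times n}$.
\begin{parts}
\item Suppose that $\alpha$ is sub-Gaussian and that $\{\alpha_{-\te\eta}(P_\xi a)\,\alpha_{-\te^T\xi}(P_\eta b)\}_{\xi,\eta}$ is bounded for all $a,b\in\A$. Then $\times_\te$ exists and is a bounded associative product, for which $\alpha$ acts by automorphisms. A unit of $\A$ remains a unit. If $\te^T=-\te$, a continuous $^*$-involution commuting with $\alpha$ remains a $^*$-involution.
\item Suppose in addition that $\beta$ is sub-Gaussian and that $\{\alpha_{-\te\eta}(P_\xi a)\,\beta_{-\te^T\xi}(P_\eta\psi)\}_{\xi,\eta}$ is bounded for all $a\in\A$, $\psi\in\E$. Then the deformed module structure exists, is bounded and covariant, and satisfies
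\begin{equation}\label{eq:assoc}
(a\times_\te b)\times_\te\psi=a\times_\te(b\times_\te\psi).
\end{equation}
\item For sub-Gaussian actions, each boundedness condition is necessary for the existence of the corresponding deformed product. If $\A$ and $\E$ are unital, sub-Gaussian growth is necessary too.
\end{parts}
\end{theorem}

\begin{proof}
Existence, boundedness and the first claim of \emph{iii.)} are Theorem~\ref{thm:criterion}. We prove \eqref{eq:assoc}; associativity is the case $\E=\A$. Consider the following functions of $(x,y,z)$ in $\G(\R^{3n},\E)$:
\[
\Phi=\alpha_x(a)\alpha_y(b)\beta_z(\psi),\quad
\Theta=(\alpha_xa\times_\te\alpha_yb)\,\beta_z(\psi),\quad
\Psi=(\alpha_xa\times_\te\alpha_yb)\times_\te\beta_z\psi .
\]
Write $\la=(\la_1,\la_2,\la_3)$, $\Omega_1(\la)=\Omega(\la_1,\la_2)$ and $\Omega_2(\la)=\Omega(\la_1+\la_2,\la_3)$. Theorem~\ref{thm:criterion}, \emph{iii.)}, for $\A$ and Lemma~\ref{lem:calculus} with $m_0=h(\la_1,\la_2)$ give $\Theta=\Omega_1(\DD)\Phi$. By covariance, translating $x$ and $y$ by the same vector $u$ applies $\alpha_u$ to $\alpha_xa\times_\te\alpha_yb$. So the same two results, for $\E$ and with $m_0=h(\la_1+\la_2,\la_3)$, give $\Psi=\Omega_2(\DD)\Theta$. Hence $\Psi=(\Omega_1\Omega_2)(\DD)\Phi$, where
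\[
(\Omega_1\Omega_2)(\la)=\exp\Bigl(-i\sum_{j<k}\la_j\cdot\te\la_k\Bigr)=\Omega(\la_2,\la_3)\,\Omega(\la_1,\la_2+\la_3).
\]
The other bracketing therefore satisfies the same equation. Lemma~\ref{lem:injective} gives \eqref{eq:assoc}.

If $a$ or $b$ is invariant, then $\alpha_x(a)\alpha_y(b)$ depends on one variable only. As $\Omega(0,\eta)=\Omega(\xi,0)=1$, we get $a\times_\te b=ab$, which settles the unit. If $\te^T=-\te$, then $B_{(\xi,\eta)}(a,b)^*=B_{(-\eta,-\xi)}(b^*,a^*)$, and \eqref{eq:formula} gives $(a\times_\te b)^*=b^*\times_\te a^*$.

Finally, if the integrals $R_\delta(1,\psi)$ are defined, then $\int e^{-\delta|x|^2}\qn(\beta_x\psi)\,dx<\infty$ for all $\delta,\qn,\psi$. Applying this to the vectors $X^\kappa\psi$, we see that all derivatives of $e^{-\delta|x|^2}\beta_x\psi$ are integrable. They are then bounded, by the fundamental theorem of calculus in each variable. So $\beta$ is sub-Gaussian, and likewise $\alpha$.
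\end{proof}

We next recover the theorem of \cite{LW}, with its continuity statements, as the first member of a scale. Let $\omega\colon[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(2t)\le C(1+\omega(t))$ and $\omega(t)=o(t^2)$ at infinity. Call a smooth action \emph{$\omega$-tempered} if the $X^\kappa$ are continuous and, for every $\qn$, there are a number $m$ and seminorms $\qn'$, $\qn_N$ such that
\[
\qn(\alpha_xv)\le e^{m\omega(|x|)}\qn'(v),\qquad \qn(P_\xi v)\le e^{-N\omega(|\xi|)}\qn_N(v)\quad(N\in\mathbb N).
\]
Such actions are uniformly sub-Gaussian. For $\omega(t)=\log(1+t)$ the second estimate follows from the first by integration by parts, and we obtain exactly the polynomially bounded actions \cite[Lemma~4.2]{LW}. The weights $t^a$, $0<a<2$, give abstract versions of the Gelfand--Shilov conditions in \cite{Soloviev,CT}.

\begin{proposition}\label{prop:tempered}
Let $\mu\colon V\times W\to U$ be separately continuous and covariant for $\omega$-tempered actions. Then $\mu_\te$ exists for every $\te$, and it is continuous if $\mu$ is. For polynomially bounded actions it is always separately continuous and equals the map constructed in \cite{LW}.
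\end{proposition}
\begin{proof}
For fixed $v$ and $\qn$, covariance gives $m$ and $\rn$ such that
\begin{equation}\label{eq:cov}
\qn\bigl(\mu(\alpha_xv,\beta_yw)\bigr)=\qn\bigl(\gamma_x\mu(v,\beta_{y-x}w)\bigr)\le e^{m\omega(|x|+|y|)}\rn(w)
\end{equation}
for all $x,y,w$. Hence $\qn(B_\zeta(v,w))\le Ce^{m'\omega(|\zeta|)}\rn(P_\eta w)$, which is bounded on $|\eta|\ge|\xi|$. Exchanging the roles of $v$ and $w$ covers $|\xi|\ge|\eta|$. So $\mu_\te$ exists. If $\mu$ is continuous, then $\qn(B_\zeta(v,w))\le e^{m'\omega(|\zeta|)}\qn'(P_\xi v)\rn(P_\eta w)$ with $m',\qn',\rn$ independent of $v,w$, and Proposition~\ref{prop:continuity} applies.

Now let the actions be polynomially bounded. Every Schwartz function $\chi(\la)=\int\check\chi(x)e^{i\la\cdot x}dx$ then acts on $V$ by $\chi(\DD)v=\int\check\chi(x)\alpha_xv\,dx$. Fix $v$ and $\qn$, and let $\qn(\gamma_xu)\le\jb x^m\qn'(u)$ with $m\ge0$. Choose $\chi\in\Ci_0((-1,1)^n)$ with $\sum_{k\in\Z^n}\chi(\cdot-k)=1$, and $\tilde\chi\in\Ci_0((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. The series
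\[
u_j=\sum_{k\in j+3\Z^n}\jb k^m\alpha_{\te^Tk}\,\chi(\DD-k)v,\qquad j\in\{0,1,2\}^n,
\]
converge absolutely, and $\tilde\chi(\DD-k)u_j$ is the term with index $k$. Therefore $v_\xi:=\jb\xi^m\alpha_{\te^T\xi}P_\xi v=\sum_j\chi_{j,\xi}(\DD)u_j$, where
\[
\chi_{j,\xi}(\la)=\sum_{k\in j+3\Z^n}\jb\xi^m\jb k^{-m}e^{i\la\cdot\te^T(\xi-k)}\,h_s(\la-\xi)\,\tilde\chi(\la-k).
\]
In each nonzero term $|\xi-k|\le|\la-\xi|+2\sqrt n$. So the functions $\chi_{j,\xi}(\xi+\cdot)$ are bounded in the Schwartz space, and $|\check\chi_{j,\xi}(x)|\le C_N\jb x^{-N}$ uniformly in $\xi$. Applying \eqref{eq:cov} to the finitely many $u_j$, we find
\[
\qn(B_\zeta(v,w))\le C\qn'\bigl(\mu(\alpha_{-\te\eta}v_\xi,P_\eta w)\bigr)\le C'\jb\eta^{m'}\rn(P_\eta w)\le\rn'(w).
\]
The other variable is symmetric, so $\mu_\te$ is separately continuous by Proposition~\ref{prop:continuity}.

The oscillatory integral of \cite[Sect.~3]{LW} is continuous on each symbol space and is the ordinary integral on Schwartz functions. Since $e^{-\delta|z|^2/2}\to1$ among the symbols of order $1$ and type $0$, it equals $\lim R_\delta$.
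\end{proof}

\section{Smooth actions on manifolds}\label{sec:manifolds}

Let $\tau$ be a smooth action of $\R^n$ on a manifold $M$ without boundary, and let $\alpha_xf=f\circ\tau_x$. We embed $M$ as a closed submanifold of some $\R^d$ and use the induced metric. For $\sigma\in T_p^*M$ put
\[
X_y(p)=\tfrac{d}{dt}\tau_{ty}p\big|_{t=0},\qquad J(\sigma)\cdot y=\sigma(X_y(p)),\qquad x\cdot\sigma=\sigma\circ D\tau_x(p)^{-1}\in T^*_{\tau_xp}M .
\]
Then $J(x\cdot\sigma)=J(\sigma)$. We write $|f|_{k,p}$ for a norm of the $k$-jet of $f$ at $p$, and apply it componentwise to maps into $M\subset\R^d$. On compact sets all continuous choices of these norms are equivalent.

Call $\tau$ \emph{confined} if every compact set lies in a compact invariant set. This holds if $M$ is compact or $\tau$ has compact support. Let $K$ be compact and invariant. Writing $\tau_x$ as a composition of at most $|x|+1$ maps $\tau_y$ with $|y|\le1$, we get
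\begin{equation}\label{eq:exp}
|f\circ\tau_x|_{k,p}\le Ce^{C|x|}\,|f|_{k,\tau_xp},\qquad p\in K .
\end{equation}
So confined actions are sub-Gaussian on $\Ci(M)$. If $\tau$ is not confined, there are $p_j$ in a compact set and $x_j\in\R^n$ such that the points $\tau_{x_j}p_j$ are distinct and tend to infinity. A function with $f(\tau_{x_j}p_j)=je^{|x_j|^2}$ then shows that $\alpha$ is not sub-Gaussian. By Theorem~\ref{thm:algebra}, only confined actions can deform $\Ci(M)$.

For confined $\tau$ we have $\sup_K|B_\zeta(f,g)|\le\sup_K|f|\sup_K|g|$. Theorem~\ref{thm:criterion} with $U=\Cf^0(M)$ thus defines a continuous function $f\times_\te g$ for all smooth $f,g$. This is the product of \cite{Rieffel,HNW}. Suppose that all these products lie in $\Cf^k(M)$, where $1\le k\le\infty$. By the closed graph theorem, $\times_\te$ is then separately continuous into $\Cf^k(M)$, so statement \emph{iii.)} of Theorem~\ref{thm:criterion} holds with $U=\Cf^k(M)$. We conclude that
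\begin{equation}\label{eq:Ck}
\Ci(M)\times_\te\Ci(M)\subset\Cf^k(M)
\ \Longleftrightarrow\
\text{all sets }\{B_\zeta(f,g)\}_\zeta\text{ are bounded in }\Cf^k(M),
\end{equation}
and that the integral then converges in $\Cf^k(M)$.

\subsection{The size of a wave packet at a point}

Let $\tau$ be confined and $K$ compact and invariant. For $p\in K$ and $\eta\in\R^n$ put
\[
\Lambda_p(\eta)=\min_{\sigma\in T_p^*M}(1+|\sigma|)\,e^{|\eta-J(\sigma)|}.
\]
This measures how fast a function has to oscillate on $M$ in order to have frequency $\eta$ along the orbit of $p$. The next two lemmas are uniform in $p$, although the dimension of the orbits may jump.

\begin{lemma}\label{lem:decay}
For $f\in\Ci(M)$ and all $k,N$ there is $C$ such that $|P_\eta f|_{k,p}\le C\Lambda_p(\eta)^{-N}$ for all $p\in K$ and $\eta\in\R^n$.
\end{lemma}
\begin{proof}
We first show that for every integer $L\ge1$, uniformly in $p$, $\eta$ and unit vectors $y$,
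\begin{equation}\label{eq:direction}
|P_\eta f|_{k,p}\le C\bigl(|X_y(p)|+e^{-|\eta\cdot y|}\bigr)^L .
\end{equation}
Put $r=\eta\cdot y$. Integrating first over $y^\perp$, we have $P_\eta f=\int_\R\varphi_s(t)e^{-irt}F\circ\tau_{ty}\,dt$, where $F$ stays in a bounded subset of $\Ci(M)$. We extend $F$ and $X=X_y$ to $\R^d$ by a fixed continuous linear extension operator.

Let $T$ assign to a function on $\R^d$ its Taylor polynomial at $p$ of degree less than $L+k$. On the finite-dimensional space of such polynomials, the operator $A=T\circ X$ is bounded uniformly in $p$ and $y$. Put $F_t=e^{tA}TF$. Differentiating $F_{t-u}\circ\tau_{uy}$ with respect to $u$ gives, on $M$,
\[
F\circ\tau_{ty}-F_t=\bigl((1-T)F\bigr)\circ\tau_{ty}+\int_0^t\bigl((1-T)XF_{t-u}\bigr)\circ\tau_{uy}\,du .
\]
From $X(\tau_{uy}p)=D\tau_{uy}(p)X(p)$ we get $|\tau_{uy}p-p|\le Ce^{C|u|}|X(p)|$. For $q\in K$ and smooth $g$, Taylor's theorem bounds $|(1-T)g|_{k,q}$ by $C|q-p|^L$ times the $\Cf^{L+k}$-norm of $g$ on a ball containing $K$. Together with \eqref{eq:exp} this yields
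\[
|F\circ\tau_{ty}-F_t|_{k,p}\le Ce^{C|t|}\,|X(p)|^L .
\]
Moreover $\int\varphi_s(t)e^{-irt}e^{tA}dt=e^{s(A-ir)^2/2}$ has norm at most $Ce^{-sr^2/2+C|r|}\le C'e^{-L|r|}$. This proves \eqref{eq:direction}.

Choose an orthonormal basis $(y_j)$ of $\R^n$ which diagonalizes $y\mapsto|X_y(p)|^2$. The vectors $X_{y_j}(p)$ are then orthogonal. Let $\eps_j$ be their lengths, and put
\[
\eta_j=\eta\cdot y_j,\qquad \rho=\min_j\bigl(\eps_j+e^{-|\eta_j|}\bigr),\qquad I=\{j:\eps_j\ge e^{-|\eta_j|}\}.
\]
Let $\sigma$ be the covector dual to $\sum_{j\in I}\eta_j\eps_j^{-2}X_{y_j}(p)$. Then $J(\sigma)=\sum_{j\in I}\eta_jy_j$ and $|\sigma|\le2|\eta|/\rho$. For $j\notin I$ we have $e^{|\eta_j|}\le2/\rho$. As $\rho$ is bounded above, it follows that $\Lambda_p(\eta)\le C\jb\eta\rho^{-n-1}$.

By \eqref{eq:direction}, $|P_\eta f|_{k,p}\le C\rho^{2N(n+1)}$. Integration by parts gives $|P_\eta f|_{k,p}\le C\jb\eta^{-2N}$. The geometric mean of these two bounds proves the claim.
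\end{proof}

\begin{lemma}\label{lem:test}
For all sufficiently small $s$ there are functions $f_\sigma\in\Ci(M)$, indexed by $\sigma\in T_p^*M$ with $p\in K$, such that $|P^s_{J(\sigma)}f_\sigma(p)|\ge\frac12$ and each continuous seminorm of $f_\sigma$ is bounded by a polynomial in $|\sigma|$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ such that, for $|y|\le\delta$ and $p\in K$, the map $D\tau_y(p)$ differs from the inclusion $T_pM\subset\R^d$ by at most $\frac12$ in norm. For $|y|,|y'|\le\delta$ the identity
\[
\tau_yp-\tau_{y'}p=\int_0^1D\tau_{y'+t(y-y')}(p)\,X_{y-y'}(p)\,dt
\]
gives $|X_{y-y'}(p)|\le2|\tau_yp-\tau_{y'}p|$. Hence $\tau_yp\mapsto J(\sigma)\cdot y$, $|y|\le\delta$, is well defined and $2|\sigma|$-Lipschitz. By McShane's theorem it extends to a real $2|\sigma|$-Lipschitz function $\ell$ on $\R^d$.

Let $f_\sigma$ be the mollification of $e^{i\ell}$ at radius $1/(8+8|\sigma|)$. Then $|f_\sigma|\le1$, $|f_\sigma-e^{i\ell}|\le\frac14$ and $|\partial^\kappa f_\sigma|\le C_\kappa(1+|\sigma|)^{|\kappa|}$. Therefore
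\[
|P^s_{J(\sigma)}f_\sigma(p)-1|\le\tfrac14+2\int_{|y|>\delta}\varphi_s(y)\,dy ,
\]
which is at most $\frac12$ for small $s$.
\end{proof}

\subsection{The geometric criterion}

A \emph{$\te$-triple} $(p,\sigma_1,\sigma_2)$ consists of a point $p$ and covectors $\sigma_j\in T^*_{p_j}M$ such that
\[
p_j=\tau_{x_j}p,\qquad\text{where}\quad x_1=-\te J(\sigma_2),\quad x_2=-\te^TJ(\sigma_1).
\]

\begin{theorem}\label{thm:general}
Let $\tau$ be confined, $\te\in\R^{n\times n}$ and $1\le k<\infty$. Then $f\times_\te g\in\Cf^k(M)$ for all $f,g\in\Ci(M)$ if and only if for every compact invariant $K$ there are $C,N$ such that
\begin{equation}\label{eq:triples}
|\tau_{x_1}|_{k,p}+|\tau_{x_2}|_{k,p}\le C(1+|\sigma_1|+|\sigma_2|)^N
\end{equation}
for all $\te$-triples with $p\in K$. If this holds for all $k$, then $\times_{\hbar\te}$ is a continuous associative product on $\Ci(M)$ for every $\hbar\in\R$, and $\hbar\mapsto f\times_{\hbar\te}g$ is smooth with values in $\Ci(M)$.
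\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $p\in K$ and $\zeta=(\xi,\eta)$. Put $q_1=\tau_{-\te\eta}p$, $q_2=\tau_{-\te^T\xi}p$ and $\Lambda=\Lambda_{q_1}(\xi)\Lambda_{q_2}(\eta)$. Let the two minima be attained at $\sigma_1'$ and $\sigma_2'$, and put $\xi'=J(\sigma'_1)$, $\eta'=J(\sigma'_2)$. Then $|\sigma'_j|\le\Lambda$ and $|\xi-\xi'|+|\eta-\eta'|\le\log\Lambda$. The covectors
\[
\sigma_1=\te(\eta-\eta')\cdot\sigma_1',\qquad \sigma_2=\te^T(\xi-\xi')\cdot\sigma_2'
\]
form a $\te$-triple with $p$, for which $x_1=-\te\eta'$ and $x_2=-\te^T\xi'$. By \eqref{eq:exp} they have norm at most $C\Lambda^C$. Using \eqref{eq:triples}, then \eqref{eq:exp} and the chain rule, we obtain $|\tau_{-\te\eta}|_{k,p}+|\tau_{-\te^T\xi}|_{k,p}\le C\Lambda^C$ with a larger $C$. Consequently
\[
|B_\zeta(f,g)|_{k,p}\le C\Lambda^C\,|P_\xi f|_{k,q_1}\,|P_\eta g|_{k,q_2}.
\]
By Lemma~\ref{lem:decay} this is bounded in $p$ and $\zeta$, and \eqref{eq:Ck} applies.

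If $(p,\sigma_1,\sigma_2)$ is an $\hbar\te$-triple, then $(p,\hbar\sigma_1,\hbar\sigma_2)$ is a $\te$-triple with the same $x_1,x_2$. So the estimates hold for $\hbar\te$, locally uniformly in $\hbar$. The last assertion follows from Theorem~\ref{thm:algebra} and Proposition~\ref{prop:hbar}.

\emph{Necessity.} Let $\iota\colon M\to\R^d$ be the inclusion. As $s\to0$, we have $P^s_0\iota\to\iota$ in $\Ci$. Fix $s$ so small that Lemma~\ref{lem:test} holds and $E=P_0^s\iota$ is an immersion near $K$. By \eqref{eq:Ck} and the Banach--Steinhaus theorem, the maps $B^{s/2}_\zeta\colon\Ci(M)\times\Ci(M)\to\Cf^k(M)$ are equicontinuous.

For $f,u\in\Ci(M)$, passing to the half sum and half difference of the integration variables gives
\[
(P^s_\xi f)(P^s_0u)=P^{s/2}_\xi F,\qquad F=\int\varphi_{s/2}(y)e^{-i\xi\cdot y}\,\alpha_y(f)\,\alpha_{-y}(u)\,dy .
\]
Since $P^s_\eta=P^{s/2}_\eta P^{s/2}_\eta$, it follows that
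\begin{equation}\label{eq:trick}
\alpha_{-\te\eta}(P^s_0u)\;B^s_\zeta(f,g)=B^{s/2}_\zeta\bigl(F,P^{s/2}_\eta g\bigr).
\end{equation}
For fixed $u$, the right hand side is an equicontinuous family of bilinear maps of $(f,g)$ into $\Cf^k(M)$.

Given a $\te$-triple with $p\in K$, take $\xi=J(\sigma_1)$, $\eta=J(\sigma_2)$ and $b=B^s_\zeta(f_{\sigma_1},f_{\sigma_2})$. Then
\[
|b(p)|=|P^s_\xi f_{\sigma_1}(p_1)|\,|P^s_\eta f_{\sigma_2}(p_2)|\ge\tfrac14 .
\]
Apply \eqref{eq:trick} with $u=1$ and with the components of $\iota$. This bounds $|b|_{k,p}$ and $|(E\circ\tau_{x_1})\,b|_{k,p}$ by a polynomial in $|\sigma_1|+|\sigma_2|$. The quotient rule gives such a bound for $|E\circ\tau_{x_1}|_{k,p}$. Composing with finitely many local left inverses of $E$, we get one for $|\tau_{x_1}|_{k,p}$. The argument for $x_2$ is symmetric.
\end{proof}

For skew-symmetric $\te$ all these conditions reduce to one inequality.

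\begin{theorem}\label{thm:skew}
Let $\tau$ be any smooth action of $\R^n$ on $M$, and let $\te^T=-\te$. The following statements are equivalent.
\begin{parts}
\item Rieffel's integral converges in $\Ci(M)$ for all $f,g\in\Ci(M)$.
\item $\tau$ is confined, and $f\times_\te g\in\Cf^1(M)$ for all $f,g\in\Ci(M)$.
\item $\tau$ is confined, and for every compact $K$ there are $C,N$ such that
\begin{equation}\label{eq:growth}
|\te J(\sigma)\cdot\sigma|\le C(1+|\sigma|)^N\qquad\text{for all }\sigma\in T^*M|_K .
\end{equation}
\end{parts}
In this case the $(\Ci(M),\times_{\hbar\te})$, $\hbar\in\R$, form a smooth family of unital $^*$-algebras with continuous products.
\end{theorem}

\begin{proof}
We have seen that \emph{i.)} implies \emph{ii.)}. Assume \emph{ii.)}, let $\sigma\in T_q^*M$, and put $x=\te J(\sigma)$, $p=\tau_xq$. Then $(p,-\sigma,\sigma)$ is a $\te$-triple with $x_1=x_2=-x$. Since $x\cdot\sigma=\sigma\circ D\tau_{-x}(p)$, the case $k=1$ of \eqref{eq:triples} gives \eqref{eq:growth}.

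Now assume \emph{iii.)}. It remains to prove \eqref{eq:triples} for all $k$. Fix a compact invariant $K$. We call a quantity \emph{moderate} if it is bounded, uniformly over $K$, by a polynomial in the norms of the given covectors.

\emph{First derivatives.} Let $\sigma\in T_p^*M$ and $x=\te J(\sigma)$. For $\sigma'\in T_p^*M$ with $|\sigma'|\le1$, the vectors $x$ and $\te J(\sigma+\sigma')$ have bounded distance. So $x\cdot(\sigma+\sigma')$ is moderate by \eqref{eq:growth}. Subtracting $x\cdot\sigma$, we see that $D\tau_x(p)^{-1}$ is moderate. Apply this to the moderate covector $-(x\cdot\sigma)$, which $\te J$ maps to $-x$. It follows that $D\tau_{-x}(\tau_xp)^{-1}=D\tau_x(p)$ is moderate. Replacing $\sigma$ by $t\sigma$, we find that
\begin{equation}\label{eq:first}
D\tau_{t\te J(\sigma)}(p)^{\pm1}\ \text{ is moderate, uniformly for }|t|\le1 .
\end{equation}

\emph{Higher derivatives.} Let $l=\lceil|x|\rceil+1$, which is moderate, and let $T=\tau_{x/l}$. By \eqref{eq:first}, the maps $DT^{j-i}(T^ip)=DT^j(p)\,DT^i(p)^{-1}$ are moderate for $0\le i\le j\le l$. Around each $T^jp$ choose a chart from a fixed finite family, so that the derivatives of $T$ are uniformly bounded. For $k\ge2$ the chain rule gives
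\[
D^kT^{j+1}(p)=DT(T^jp)\,D^kT^j(p)+Q_j ,
\]
where $Q_j$ is a polynomial with bounded coefficients in the derivatives of $T^j$ at $p$ of order less than $k$. Hence $D^kT^j(p)=\sum_{i<j}DT^{j-i-1}(T^{i+1}p)\,Q_i$. Induction on $k$ shows that
\begin{equation}\label{eq:higher}
|\tau_{\te J(\sigma)}|_{k,p}\ \text{ is moderate for }\sigma\in T_p^*M .
\end{equation}

\emph{Triples.} For a $\te$-triple we have $x_1=-\te J(\sigma_2)$ and $x_2=\te J(\sigma_1)$. By \eqref{eq:first}, the maps $D\tau_{x_1}(p_2)^{-1}$ and $D\tau_{x_2}(p_1)$ are moderate. Hence so is
\[
\sigma_2'=(x_1-x_2)\cdot\sigma_2=\sigma_2\circ D\tau_{x_1}(p_2)^{-1}\circ D\tau_{x_2}(p_1)\in T^*_{p_1}M .
\]
Since $\te J(\sigma_2')=-x_1$, the map $D\tau_{-x_1}(p_1)^{-1}$ is moderate, again by \eqref{eq:first}. Thus $(-x_1)\cdot\sigma_1$ and $(-x_1)\cdot(-\sigma_2')$ are moderate covectors at $p$. They are mapped to $x_2$ and $x_1$ by $\te J$, so \eqref{eq:higher} gives \eqref{eq:triples}.
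\end{proof}

By \eqref{eq:Moyal}, the Taylor series of $f\times_{\hbar\te}g$ at $\hbar=0$ is the formal star product. Moreover, $f\times_\te g$ vanishes on every orbit on which $f$ or $g$ vanishes. So $\Ci_0(M)$ is an ideal, and the distributions $\Ci_0(M)'$ become a bimodule by transposition.

In the absence of continuous stabilizers, the hypothesis of \cite{LW} turns out to be sharp.

\begin{corollary}
Let $M$ be compact, $\tau$ locally free, and $\te$ skew-symmetric and invertible. Then $\Ci(M)$ is closed under $\times_\te$ if and only if $\alpha$ is polynomially bounded.
\end{corollary}
\begin{proof}
At each point, every $x\in\R^n$ equals $\te J(\sigma)$ for some $\sigma$ with $|\sigma|\le C|x|$. So \eqref{eq:higher} gives necessity. Sufficiency is Proposition~\ref{prop:tempered}.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $n=2$, the generators of the action are $X_1,X_2$, and $\te=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Thus $\te J(\sigma)=(\sigma(X_2),-\sigma(X_1))$.

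\subsection{An action of exponential growth on the three-torus}

On $\mathbb T^2$ let $H(u)=\sin u_1\sin u_2$, and let $Y=\partial_2H\,\partial_1-\partial_1H\,\partial_2$ have the flow $\psi_t$. On $\mathbb T^3$, with coordinates $(u,\phi)$, the fields $X_1=Y$ and $X_2=H\partial_\phi$ generate the real-analytic action
\[
\tau_{(t,t')}(u,\phi)=(\psi_t(u),\,\phi+t'H(u)).
\]
The Poisson tensor $X_1\wedge X_2$ is nonzero on a dense open set. Since $D\psi_t(0)=\operatorname{diag}(e^t,e^{-t})$, the action is not polynomially bounded.

\begin{proposition}
For this action, $\Ci(\mathbb T^3)$ is closed under $\times_{\hbar\te}$ for every $\hbar\in\R$.
\end{proposition}
\begin{proof}
We claim that $\|D\psi_t\|\le C(1+|t|)/|H|$ where $H\neq0$. By continuity we may assume $0<|H|<1$. Put $\rho=|Y|=|\nabla H|$. From $\rho^2=\sin^2u_1+\sin^2u_2-2H^2$ we get
\[
2|H|(1-|H|)\le\rho^2\le1-H^2 .
\]
So $\rho_{\max}^2/\rho_{\min}^2\le1/|H|$ along each orbit. Write a solution of the linearized equation as $w=aY+bZ$ with $Z=\nabla H/\rho^2$. Then $b=dH(w)$ is constant, $|b|\le\rho_{\max}|w(0)|$ and $|a(0)|\le|w(0)|/\rho_{\min}$. Moreover $\dot aY=b\,(DY\,Z-DZ\,Y)$, so that $|\dot a|\le C|b|/\rho^2$. Hence $|w(t)|\le C(1+|t|)(\rho_{\max}/\rho_{\min})^2|w(0)|$, which proves the claim.

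For $(t,t')=\te J(\sigma)$ we have $|t|\le|H||\sigma|$ and $|t'|\le C|\sigma|$. If $|t|\le1$, then $D\psi_{-t}$ is bounded. Otherwise the claim gives $\|D\psi_{-t}\|\le2C|\sigma|$ along the orbit. Thus \eqref{eq:growth} holds with $N=2$.
\end{proof}

\subsection{A compactly supported action without smooth deformation}

Choose $a,\chi\in\Ci_0((0,\infty))$, both real, with $a(1)=0$, $a'(1)=1$ and $\chi=1$ near the support of $a$. In polar coordinates on $\R^2$, the fields $X_1=a(r)\partial_r$ and $X_2=\chi(r)\partial_\phi$ commute and have compact support. For $\sigma=dr-t\,d\phi$ at $r=1$ we find
\[
\te J(\sigma)=(-t,0),\qquad \te J(\sigma)\cdot\sigma=e^t\,dr-t\,d\phi .
\]
So \eqref{eq:growth} fails, and the product of some pair of smooth functions is not $\Cf^1$. Hence the construction of \cite[Sect.~3]{HNW}, which allows any compactly supported action, does not in general restrict to smooth functions.

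\subsection{Dependence on the ordering}

Let $\tau_{(t,t')}z=e^{t+it'}z$ on the Riemann sphere, and let $\phi=\arg z$. For $\sigma=t\,d\phi$ on the equator we have $|\te J(\sigma)\cdot\sigma|=|t|\cosh t$. So $\Ci(S^2)$ is not closed under $\times_\te$.

Now take $\te'=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$, which has the same skew-symmetric part and hence the same Poisson bracket. In a $\te'$-triple, $\tau_{x_2}$ is a rotation and has bounded derivatives. The map $\tau_{x_1}$ is a dilation with $|x_1|\le Cr|\sigma_2|$, where $r=\min(|p|,|p|^{-1})$. If $|x_1|\le1$, its derivatives are bounded too. Otherwise $r^{-1}\le C|\sigma_2|$. The maps $u\mapsto cu$ from the disc $|u-1|\le\frac12$ to the sphere have derivatives bounded uniformly in $c\in\mathbb C$. Substituting $z=pu$, we see that every dilation satisfies $|\tau_{x_1}|_{k,p}\le C_kr^{-k}$. Thus \eqref{eq:triples} holds for all $k$, and $\Ci(S^2)$ is closed under $\times_{\te'}$. In particular, Theorem~\ref{thm:general} cannot be reduced to the skew-symmetric case.

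\end{document}
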